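\documentclass[aps,prd,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The loudest orbit around Sgr A* and the pulsar-timing limit on the GWs from the S-stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the optimal signal-to-noise ratio (SNR) that a pulsar timing array (PTA) can obtain from bodies orbiting Sagittarius (Sgr) A*, at quadrupole order and without a plane-wave approximation. We prove that, for given masses and any noise spectrum, no bound Keplerian orbit is louder in a long observation than the best face-on circular one. For the 37 previously studied S-stars together with S301, an array of $N$ pulsars away from the Galactic Centre, timed to $10$ ns every two weeks against the nanohertz background, has SNR below $3\times10^{-3}\sqrt N$ in any century. Reaching SNR 5 would take more than $2.7$ million pulsars. The circular-orbit result extends the limit to undiscovered bodies of any eccentricity.
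\end{abstract}
\maketitle

\section{Introduction}

The orbits of the S-stars \cite{Gillessen} locate a supermassive black hole (SMBH) of mass $M=4.30\times10^6M_\odot$ at a distance $R=8.28$ kpc in the Galactic Centre (GC) \cite{G22}. They also limit a smooth mass distribution inside the orbit of S2 to about $1200M_\odot$ at $1\sigma$ \cite{G24}. The newly found star S301 has a period of $8.7$ yr and passes ten times closer to the SMBH than S2 \cite{S301}.

These stars emit gravitational waves (GWs) in the PTA band. Cai, Liu and Wang \cite{Cai} computed the waveforms of 37 of them for the present century. They found a total strain of $10^{-20}$--$10^{-19}$, against a planned sensitivity of $10^{-15}$--$10^{-14}$, and suggested that new technology might be needed. A comparison of strains does not limit what a matched filter can accumulate over many pulsars and harmonics, and it leaves out stars not yet discovered. Moreover, there is now evidence for a nanohertz background \cite{NG}, which acts as noise however good the instrument is.

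Several works have addressed parts of this problem. In \cite{Kocsis}, the signal of a model cusp was estimated for pulsars near the GC. In \cite{KSGE}, the light delay in a time-dependent quadrupole field was integrated exactly. Curved wavefronts were treated in \cite{GLY,Kubo}, and an analytic near-zone response, including the motion of the pulsar, was given harmonic by harmonic in \cite{Qi}. In \cite{Huerta,Randall}, the SNR of eccentric binaries was studied through sums over the Peters--Mathews harmonics \cite{PM} for particular noise laws. Closest to our purpose, in \cite{GYL} the SNR of a companion of Sgr A* was mapped numerically for a face-on orbit at selected eccentricities, and eccentricity was found to help considerably for wide orbits.

To our knowledge, no earlier work bounds the SNR over all orbits. We give such a bound with the best possible constant in Eq.~\eqref{eq:loudest}, and we replace the strain comparison of \cite{Cai} by the SNR limits \eqref{eq:main} and \eqref{eq:unseen}.

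In Sec.~\ref{sec:res}, the SNR of an array is bounded in terms of the source quadrupole. In Sec.~\ref{sec:loud}, the loudest orbit is determined. In Sec.~\ref{sec:stars}, both results are applied to the GC, and Sec.~\ref{sec:con} concludes. The stellar data and the derivation of the residual are in the Appendix.

\section{The timing residual from a Galactic source}\label{sec:res}

We set $G=c=1$. Each body has mass $m\ll M$ and follows a Keplerian ellipse $\mathbf y(t)$ with semi-major axis $a$, eccentricity $e$ and period $P$. We write
\begin{align}
\epsilon=\sqrt{1-e^2},\qquad p=a\epsilon^2,\qquad \omega_n=2\pi n/P .
\end{align}
The field is the linearized field of $Q_{ij}=m(y_iy_j-y^2\delta_{ij}/3)$, summed over the bodies, and $|Q|^2=Q_{ij}Q_{ij}$. The Earth and the pulsars fall freely and are at rest in the flat background. All bounds refer to this leading-order model, which requires slow orbital motion and lines of sight passing well outside the orbits.

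First, we need the residual. Let $\hat k$ point from the pulsar to the Earth. At the position $r\hat n$ relative to the SMBH, choose an orthonormal triad $(\hat n,\hat\vartheta,\hat\varphi)$ with $\hat k=\zeta\hat n-s\hat\vartheta$ and $s=\sqrt{1-\zeta^2}$, and define
\begin{align}
U=Q_{nn},\qquad V=Q_{n\vartheta},\qquad X=\tfrac12(Q_{\vartheta\vartheta}-Q_{\varphi\varphi}),\qquad \kappa=\frac{s}{1-\zeta},
\end{align}
with $Q$ taken at time $t-r$. The residual is $\tau=\Psi(\text{reception})-\Psi(\text{emission})$, where
\begin{align}\label{eq:Psi}
\Psi={}&\frac{(1+\zeta)\dot X}{r}+\frac{\kappa^2X+\kappa(3\zeta-1)V}{r^2}
-\frac{3}{r^3}\left[\frac{1+3\zeta}{2}U+sV\right]^{(-1)}
-\frac{3}{r^4}\left[\frac{3\zeta}{2}U+sV\right]^{(-2)} .
\end{align}
The superscript $(-k)$ denotes $k$ time integrations, whose constants are absorbed by the timing fit. The first term is the usual response \cite{Detweiler}. That a closed form exists is known \cite{KSGE,Qi}; this arrangement of it is derived in Appendix~\ref{app:res}.

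Then, we specify the noise. Each pulsar is observed for a time $T$, the data are treated as continuous, and a quadratic polynomial is fitted out. We assume that each pulsar carries a Gaussian noise component, independent of all other noise, with one-sided spectrum
\begin{align}\label{eq:floor}
S(\omega)\ge S_0\left(1+\omega_c^4/\omega^4\right).
\end{align}
Any additional noise may be correlated across the array. The optimal SNR $\rho$ is the largest ratio of signal to standard deviation over all linear filters.

For a scalar or tensor function $f$, define the seminorm
\begin{align}\label{eq:norm}
\|f\|^2=\sup_{t_0}\ \inf_{f=f_1+f_2}\ \frac{2}{S_0}\int_{t_0}^{t_0+T}\left(|f_1|^2+\omega_c^{-4}|\ddot f_2|^2\right)dt,
\end{align}
where the splitting is understood up to a quadratic polynomial. A filter that annihilates the fitted polynomial can be written as $\ddot w$, with $w$ vanishing outside the observing window. Its signal is $\int(\ddot w\,\tau_1+w\,\ddot\tau_2)dt$, and by \eqref{eq:floor} its variance is at least $(S_0/2)\int(\ddot w^2+\omega_c^4w^2)dt$. Summing both over the pulsars $I=1,\dots,N$ and applying the Cauchy--Schwarz inequality gives $\rho^2\le\sum_I\|\tau_I\|^2$.

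Suppose that $f$ has period $P$ and that its $n$th harmonic has mean square $q_n$. Assign to $f_1$ the fraction $\omega_n^4/(\omega_n^4+\omega_c^4)$ of each harmonic, and extend the integral to $\nu=\lceil T/P\rceil$ whole periods. This yields
\begin{align}\label{eq:per}
\|f\|^2\le\frac{2\nu P}{S_0}\sum_{n\ge1}\frac{\omega_n^4}{\omega_n^4+\omega_c^4}\,q_n
\end{align}
for every $T$, even when $T<P$.

Finally, we bound the coefficients in \eqref{eq:Psi}. Let pulsar $I$ lie at distance $r_I$ from Sgr A* and at angle $\theta_I$ from it on the sky. Put $d_I=R\sin\theta_I$ for $\theta_I\le90^\circ$ and $d_I=R$ otherwise. At both ends of the ray, $r\ge d_I$ and $\zeta\le\cos\theta_I$. Since $|Q|^2\ge\frac32U^2+2V^2+2X^2$, we have
\begin{align}\label{eq:CS}
|c_1U+c_2V+c_3X|^2\le\left(\tfrac23c_1^2+\tfrac12c_2^2+\tfrac12c_3^2\right)|Q|^2 .
\end{align}
If $\zeta\ge0$, then $rs=d_I$, so $\kappa/r\le2/d_I$, while $|3\zeta-1|\le2$. If $\zeta<0$, then $\kappa\le1$ and $|3\zeta-1|\le4$. In both cases the second term of \eqref{eq:Psi}, as a linear form in $Q$, has norm at most $4/d_I^2$. The norms of the last two terms are largest at $\zeta=1$, and are at most $\sqrt{24}/d_I^3$ and $\sqrt{27/2}/d_I^4$. The triangle inequality now gives
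\begin{align}\label{eq:array}
\rho^2\le\sum_{I=1}^N\left[(1+\cos\theta_I)\left(\frac{\ell_1}{R}+\frac{\ell_1}{r_I}\right)+\frac{\ell_2^2}{d_I^2}+\frac{\ell_3^3}{d_I^3}+\frac{\ell_4^4}{d_I^4}\right]^2 .
\end{align}
The four lengths are sums over the orbiting bodies,
\begin{align}\label{eq:ells}
\ell_1=\sum\lambda,\qquad \ell_2^2=8\sum\|Q\|,\qquad \ell_3^3=4\sqrt6\sum\|Q^{(-1)}\|,\qquad \ell_4^4=3\sqrt6\sum\|Q^{(-2)}\|,
\end{align}
where $\lambda$ is the supremum of $\|\dot X\|$ over all triads. No orbital orientation or phase appears.

\section{The loudest Keplerian orbit}\label{sec:loud}

In this section we prove the following statement. \emph{For any Keplerian ellipse and any triad, the mean squares $q_n$ of the harmonics of $\dot X$ obey}
\begin{align}\label{eq:mom}
\sum_{n\ge1}q_n\le\tfrac12m^2Ma,\qquad \sum_{n\ge1}nq_n\le m^2Ma .
\end{align}
\emph{Consequently, for every weight $W(\omega)\ge0$,}
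\begin{align}\label{eq:loudest}
\sup_{\text{orbits}}\ \sum_{n\ge1}W(\omega_n)\,q_n=2^{-1/3}m^2M^{4/3}\,\sup_{\omega>0}\frac{W(\omega)}{\omega^{2/3}},
\end{align}
\emph{and face-on circular orbits alone give the same supremum.}

With $W=2T/S$, the sum is the squared SNR of $\dot X$ in a long observation. Eccentricity can therefore help at fixed $a$, as found in \cite{GYL}, but it cannot beat the best circular orbit. No average over inclination or polarization is taken.

To deduce \eqref{eq:loudest} from \eqref{eq:mom}, use $\omega_1^{2/3}=M^{1/3}/a$ and H\"older's inequality,
\begin{align}
\sum\omega_n^{2/3}q_n\le\frac{M^{1/3}}{a}\Big(\sum q_n\Big)^{1/3}\Big(\sum nq_n\Big)^{2/3}\le2^{-1/3}m^2M^{4/3}.
\end{align}
A face-on circular orbit has only $q_2=m^2Ma/2$. It attains equality, and its frequency $\omega_2$ can be chosen freely. It remains to prove \eqref{eq:mom}, for which we set $m=M=a=1$.

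\subsection{The reduction to the orbital plane}

The vectors $\hat\alpha,\hat\beta=(\hat\vartheta\pm\hat\varphi)/\sqrt2$ are orthonormal, and $X=(\hat\alpha\cdot\mathbf y)(\hat\beta\cdot\mathbf y)$. Identify the orbital plane with the complex plane. The position is $z=\cos u-e+i\epsilon\sin u$, with $t=u-e\sin u$ and $|z|=y=1-e\cos u$. Let $\alpha,\beta$ be the projections of $\hat\alpha,\hat\beta$ on this plane, and $\alpha_\perp,\beta_\perp$ their normal components. Orthogonality gives ${\rm Re}(\bar\alpha\beta)=-\alpha_\perp\beta_\perp$, so
\begin{align}
\dot X={\rm Re}(\bar\alpha\bar\beta F)-\alpha_\perp\beta_\perp\,y\dot y,\qquad F\equiv z\dot z=\sum_{n\ne0}F_n{\rm e}^{int}.
\end{align}
The Cauchy--Schwarz inequality gives $|\alpha||\beta|+|\alpha_\perp\beta_\perp|\le1$. Both sums in \eqref{eq:mom} are squares of seminorms of $\dot X$. It thus suffices to treat $y\dot y$ and ${\rm Re}({\rm e}^{i\psi}F)$ for a constant $\psi$.

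Write $J_n=J_n(ne)$. We use the classical bound $0\le J_n(ne)\le J_n(n)<0.44731\,n^{-1/3}$ \cite[Sec.~8.54]{Watson}. By the convexity of $x^{-5/3}$, it implies
\begin{align}\label{eq:K}
K\equiv\sum_{n\ge1}\frac{J_n^2}{n}<0.44731^2\left(1+\int_{3/2}^\infty x^{-5/3}dx\right)<0.43 .
\end{align}
For $y\dot y=e\sin u=\sum(2J_n/n)\sin nt$, the two sums in \eqref{eq:mom} are $e^2/2\le1/2$ and $2K<1$, as required.

\subsection{The zeroth moment}

Let $\langle\cdot\rangle$ denote the time average, with $dt=y\,du$. One has $|F|^2=1-e^2\cos^2u$ and ${\rm Im}F=\epsilon(1-2\sin^2u/y)$. Using
\begin{align}
\frac1{2\pi}\int_0^{2\pi}\frac{\sin^4u\,du}{1-e\cos u}=\frac{1+2\epsilon}{2(1+\epsilon)^2},
\end{align}
one finds
\begin{align}
\langle({\rm Im}F)^2\rangle&=\epsilon^2-\frac{2\epsilon^4}{(1+\epsilon)^2}\le\epsilon^2-\frac{\epsilon^4}{2}\le\frac12,\\
\langle({\rm Re}F)^2\rangle&=\frac12-\frac{\epsilon^2}{2}\left[1-\frac{4\epsilon^2}{(1+\epsilon)^2}\right]\le\frac12 .
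\end{align}
Since ${\rm Re}F$ is odd in $t$ and ${\rm Im}F$ is even, their product averages to zero. This proves the first inequality in \eqref{eq:mom} for every $\psi$.

\subsection{The first moment}

The sum $\sum nq_n$ is not the time average of a local expression, but a signed version of it is. Define $K_\pm=\sum_{n\ge1}n|F_{\pm n}|^2$. From $\dot F=\dot z^2-z^2/y^3$ and ${\rm Im}(\bar z\dot z)=\epsilon$,
\begin{align}\label{eq:signed}
K_+-K_-=\langle{\rm Im}(\bar F\dot F)\rangle=\epsilon\,\langle|\dot z|^2+1/y\rangle=2\epsilon .
\end{align}
We show below that the counter-rotating part obeys
\begin{align}\label{eq:Kminus}
K_-\le\tfrac12(1-\epsilon)^2 .
\end{align}
Then \eqref{eq:signed} gives $K_+\le\frac12(1+\epsilon)^2$. For ${\rm Re}({\rm e}^{i\psi}F)$ one has $q_n\le\frac12(|F_n|+|F_{-n}|)^2$, and hence
\begin{align}
\sum nq_n\le\tfrac12\left(\sqrt{K_+}+\sqrt{K_-}\right)^2\le1 ,
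\end{align}
which is the second inequality in \eqref{eq:mom}.

Inequality \eqref{eq:Kminus} is trivial for $e=0$, so let $0<e<1$. After use of the Bessel recurrences, the expansion of \cite{PM} reads $z^2={\rm const}+\sum(A_n\cos nt+iB_n\sin nt)$, with
\begin{align}
A_n=\frac{8\epsilon^2J_n'}{ne}-\frac{4(1+\epsilon^2)J_n}{n^2e^2},\qquad
B_n=\frac{8\epsilon^3J_n}{ne^2}-\frac{8\epsilon J_n'}{n^2e},
\end{align}
where $J_n'=J_n'(ne)$. Since $|F_{-n}|=n|A_n-B_n|/4$,
\begin{align}\label{eq:D}
|F_{-n}|=\frac{|D_n|J_n}{n},\qquad D_n=1-\frac{2\epsilon(1+n\epsilon)}{e^2}\,\eta,\qquad \eta=\frac{eJ_n'}{J_n}-\epsilon .
\end{align}

First, we show that $D_n\ge0$. Bessel's equation gives
\begin{align}
e\frac{d\eta}{de}+2n\epsilon\eta=\frac{e^2}{\epsilon}-n\eta^2 .
\end{align}
Let $\eta_*=e^2/[2\epsilon(1+n\epsilon)]$. As $\eta_*/e^2$ increases with $e$,
\begin{align}
e\frac{d\eta_*}{de}+2n\epsilon\eta_*\ge2(1+n\epsilon)\eta_*=\frac{e^2}{\epsilon}.
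\end{align}
The product $(\eta-\eta_*)\exp\int(2n\epsilon/e)\,de$ is therefore nonincreasing, and it tends to zero as $e\to0$. Thus $\eta\le\eta_*$, which is $D_n\ge0$.

Then, we bound $D_n$ from above. For $0<x\le n$, the continued fraction
\begin{align}
\frac{J_{n+1}(x)}{J_n(x)}=\cfrac{x}{2(n+1)-\cfrac{x^2}{2(n+2)-\cdots}}
\end{align}
increases if every partial denominator is lowered to $2(n+1)$. At $x=ne$ this gives $J_{n+1}(ne)/J_n\le(n+1-g)/(ne)$, where $g>0$ and
\begin{align}
g^2=(n+1)^2-n^2e^2=(1+n\epsilon)^2+2n(1-\epsilon).
\end{align}
With $eJ_n'=J_n-eJ_{n+1}(ne)$, it follows that
\begin{align}
\eta\ge\frac{g-1-n\epsilon}{n}=\frac{2(1-\epsilon)}{g+1+n\epsilon}.
\end{align}
Put $\gamma=\sqrt{2\epsilon/(1+\epsilon)}$. From $(1+n\epsilon)^2\ge4n\epsilon$ we get $g\le(1+n\epsilon)/\gamma$. Therefore, for all $n$,
\begin{align}\label{eq:Dbound}
0\le D_n\le1-\frac{2\gamma^3}{1+\gamma}.
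\end{align}

Finally, since $\epsilon=\gamma^2/(2-\gamma^2)$, the right side of \eqref{eq:Dbound} is at most $1-\epsilon$ whenever $(1-\gamma)(2\gamma^2+2\gamma-1)\ge0$, that is, for $\epsilon\ge7-4\sqrt3$. In this range $K_-\le(1-\epsilon)^2K$, and \eqref{eq:K} gives \eqref{eq:Kminus}. In the remaining range $\epsilon<0.072$, so $K_-\le K<0.43<\frac12(1-\epsilon)^2$. This completes the proof.

\section{The total SNR from the bodies around Sgr A*}\label{sec:stars}

We adopt the timing precision $\sigma=10$ ns and cadence $\Delta t=0.04$ yr assumed for the Square Kilometre Array (SKA) in \cite{GYL}. The background is modelled by the power law $h_c=2.4\times10^{-15}(f\,{\rm yr})^{-2/3}$ \cite{NG}. We count only its pulsar terms, which as usual are taken to be uncorrelated between pulsars. The limits thus survive even a perfect subtraction of its Earth term. The spectrum is
\begin{align}
S=2\sigma^2\Delta t+\frac{h_c^2}{24\pi^2f^3}=2\sigma^2\Delta t\left[1+(\omega_c/\omega)^{13/3}\right].
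\end{align}
Since $x^4-x^{13/3}\le12^{12}/13^{13}<0.03$, it satisfies \eqref{eq:floor} with
\begin{align}
S_0=0.97\times2\sigma^2\Delta t=7.79\times10^{-33}\,{\rm yr}^3,\qquad \omega_c=8.11\,{\rm yr}^{-1}.
\end{align}
Equation \eqref{eq:array} accepts any list of pulsar positions. To quote single numbers we take
\begin{align}\label{eq:geom}
r_I\ge R/2,\qquad \theta_I\ge2^\circ,
\end{align}
so that $d_I>288$ pc and the coefficient of $\ell_1$ is at most $6/R$.

\subsection{The 38 observed S-stars}

By \eqref{eq:CS}, $\lambda\le\|\dot Q\|/\sqrt2$. The equation of motion gives
\begin{align}
|\ddot Q|^2=\frac83m^2M^2\left(\frac1y-\frac1a\right)^2+\frac{8m^2M^2p}{y^3}.
\end{align}
Averaging with $\langle y^{-1}\rangle=1/a$, $\langle y^{-2}\rangle=1/(a^2\epsilon)$ and $\langle y^{-3}\rangle=1/(a\epsilon)^3$ yields the first integral below. The second is the Peters--Mathews formula \cite{PM}:
\begin{align}\label{eq:int}
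\oint|\ddot Q|^2dt=\frac{16\pi}{3}(4-\epsilon)\frac{m^2M^{3/2}}{p^{1/2}},\qquad
\oint|\dddot Q|^2dt=64\pi E\,\frac{m^2M^{5/2}}{p^{7/2}},
\end{align}
where $E=1+\frac{73}{24}e^2+\frac{37}{96}e^4$. The weight in \eqref{eq:per} is at most $\omega_n^2/(2\omega_c^2)$, and also at most $\omega_n^4/\omega_c^4$. Each star therefore satisfies both
\begin{align}
\lambda&\le\left[\frac{\nu}{2S_0\omega_c^2}\oint|\ddot Q|^2dt\right]^{1/2}\le7.55\times10^{-3}\,m\sqrt{\nu(4-\epsilon)}\;p^{-1/4}\ {\rm pc},\label{eq:la}\\
\lambda&\le\left[\frac{\nu}{S_0\omega_c^4}\oint|\dddot Q|^2dt\right]^{1/2}\le7.88\times10^{-5}\,m\sqrt{\nu E}\;p^{-7/4}\ {\rm pc},\label{eq:lb}
\end{align}
with $m$ in $M_\odot$ and $p$ in arcsec on the right. Table~\ref{tab:stars} lists the smaller bound for $T=100$ yr. The entries add up to $\ell_1<3.81$ pc.

For the other three lengths we put $f_1=0$ in \eqref{eq:norm} and write $C=(2/S_0\omega_c^4)^{1/2}$. Since $|\dot Q|^2=m^2Ma(2\epsilon^2+\frac83e^2\sin^2u)$ and $|Q|^2=\frac23m^2y^4$,
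\begin{align}
\|Q\|\le Cm\sqrt{\frac{64\pi\nu}{3}}\,\frac{M^{3/4}}{p^{1/4}},\qquad
\|Q^{(-1)}\|\le Cm\sqrt{\frac{8TMa}{3}},\qquad
\|Q^{(-2)}\|\le Cm\sqrt{\frac{2T}{3}}\,a^2(1+e)^2 .
\end{align}
The totals in Appendix~\ref{app:data} then give $\ell_2,\ell_3<3.9$ pc and $\ell_4<11$ pc. Under \eqref{eq:geom}, the bracket in \eqref{eq:array} is below $2.77\times10^{-3}+0.19\times10^{-3}$. Hence
\begin{align}\label{eq:main}
\rho<3\times10^{-3}\sqrt N
\end{align}
for any hundred-year interval and any orientations and phases of the orbits. A thousand pulsars give $\rho<0.1$. Reaching $\rho=5$ requires $N>2.7\times10^6$, whereas the Galaxy is thought to contain $10^4$--$10^5$ millisecond pulsars \cite{Lorimer}.

Better timing helps only slowly. Using \eqref{eq:lb} for every star gives $\ell_1<36$ pc, and makes every term in the bracket of \eqref{eq:array} proportional to $C$. At fixed background, $S_0\omega_c^4\propto(\sigma^2\Delta t)^{1/13}$, so
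\begin{align}\label{eq:tech}
\rho<0.027\sqrt N\left(\frac{10\,{\rm ns}}{\sigma}\right)^{1/13}\left(\frac{0.04\,{\rm yr}}{\Delta t}\right)^{1/26}.
\end{align}
Even with $\sigma=1$ ps, a thousand pulsars timed for a century give $\rho<1.8$. This last figure assumes that the background remains an unresolved power law up to the new crossover frequency, about $3\,\mu$Hz, which has not been measured.

\subsection{The undiscovered bodies}

When the orbit is unknown, we apply \eqref{eq:loudest} to \eqref{eq:per}. The maximum of $x^{10/3}/(1+x^4)$ is $5^{5/6}/6$, reached at $x^4=5$. For every $a$ and $e$, therefore,
\begin{align}\label{eq:lmax}
\lambda\le\lambda_{\max}=m\left[\frac{2^{2/3}5^{5/6}}{6}\,\frac{\nu P\,M^{4/3}}{S_0\,\omega_c^{2/3}}\right]^{1/2}<0.094\,\frac{m}{M_\odot}\left(\frac{\nu P}{20\,{\rm yr}}\right)^{1/2}{\rm pc}.
\end{align}

Take the SKA array of \cite{GYL}, with $N=10^3$ and $T=20$ yr, subject to \eqref{eq:geom}. Consider bodies whose semi-major axes are below the apocentre distance of S2. They have $P\le42$ yr and $\nu P\le42$ yr.

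The near-zone terms are small here. The identity $|Q|^2=m^2(\frac12|z^2|^2+\frac16y^4)$ expresses $Q$ through the three series treated in Sec.~\ref{sec:loud}, with weights $2$, $2$ and $\frac23$. Applying the same bound with the weight divided by $\omega^2$, and using $x^{4/3}/(1+x^4)<5^{5/6}/6$, gives $\|Q\|\le\sqrt{14/3}\,\lambda_{\max}/\omega_c$. Each further integration multiplies this bound by at most $P/2\pi<2.1$ pc. The last three terms of \eqref{eq:array} thus add less than $2\%$ to $6\sum\lambda_{\max}/R$, and
\begin{align}\label{eq:unseen}
\rho<3.2\times10^{-3}\sum\frac{m}{M_\odot}.
\end{align}

No arrangement of less than $1500M_\odot$ on such orbits can reach $\rho=5$, even if all the bodies radiate in phase. If the orbital phases are independent and uniform, the cross terms in $\rho^2$ average to zero. The root-mean-square SNR then obeys \eqref{eq:unseen} with $\sum m$ replaced by $(\sum m^2)^{1/2}$. For the reference mass $1200M_\odot$ of \cite{G24}, divided into bodies of at most $10M_\odot$, it is below $0.36$.

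The exact optimum can be found in a standard idealization: an isotropic array with $r_I\simeq R$, independent noise equal to the floor \eqref{eq:floor}, a long observation, and Earth and pulsar terms that add in quadrature. A face-on circular orbit saturates \eqref{eq:loudest} for all pulsars at once, and the sky average of $(1+\cos\theta_I)^2$ is $4/3$. The maximum over all orbits of one body is therefore
\begin{align}
\rho_{\max}=\sqrt{\frac{8N}{3}}\;\frac{\lambda_{\max}}{R},\qquad \nu P\to T .
\end{align}
For the SKA parameters it is $5.8\times10^{-4}\,m/M_\odot$, attained at $P\simeq1.04$ yr. The wave-zone part of the general bound \eqref{eq:array} exceeds this attained value by only a factor of two.

\section{Conclusions}\label{sec:con}

At quadrupole order, the largest long-term SNR available from a bound Keplerian orbit of given masses is that of a face-on circular orbit, whatever the noise spectrum. Together with the full timing response, this limits the signal of undiscovered bodies around Sgr A* without knowledge of their eccentricities or orientations. For the 38 S-stars considered, the SNR over a century is below $3\times10^{-3}\sqrt N$, and as long as the background persists as noise, better timing has little effect on their detectability.

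The numerical limits depend on the noise floor \eqref{eq:floor} and on the adopted stellar parameters, and they scale linearly with the stellar masses. They do not cover strongly relativistic orbits. Equation \eqref{eq:array} also leaves room for a detection with pulsars in or directly behind the GC, the configuration considered in \cite{Kocsis,GYL,Qi}.

\appendix

\section{The data set of 38 S-stars}\label{app:data}

We use the central values of the orbital elements in \cite{Gillessen} and the masses estimated in \cite{Cai}. For S301 we take $a=83$ mas, the more eccentric of the two orbital solutions, and the upper mass estimate of \cite{S301}. At the adopted distance, $1''=0.04014$ pc.

The sample has $\sum m<500M_\odot$, $a\le4.6''$ and $a(1+e)<8.2''$. In the units of the table, $\sum m\nu^{1/2}p^{-1/4}<1600$. Indeed, the nine stars with $p<0.1''$ contribute less than $270$. The others have total mass below $443M_\odot$, $\nu\le3$ and $p>0.14''$, and contribute less than $1260$.

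\begin{table}[h]
\caption{Mass, eccentricity, semi-latus rectum, $\nu=\lceil100\,{\rm yr}/P\rceil$, and the bound on $\lambda$, rounded upward. An asterisk marks the use of \eqref{eq:la}; the other entries use \eqref{eq:lb}.}\label{tab:stars}
\begin{tabular}{lccccr|lccccr}
Star&$m\,[M_\odot]$&$e$&$p\,['']$&$\nu$&$\lambda$ [mpc]&Star&$m\,[M_\odot]$&$e$&$p\,['']$&$\nu$&$\lambda$ [mpc]\\
\hline
S1&11.36&0.556&0.411&1&6&S38&4.10&0.8201&0.0464&6&$310^*$\\
S2&15.84&0.8839&0.02745&7&$1470^*$&S39&4.48&0.9236&0.0544&2&170\\
S4&12.98&0.3905&0.303&2&15&S42&3.28&0.567&0.645&1&1\\
S6&8.33&0.8400&0.194&1&22&S54&3.28&0.893&0.243&1&6\\
S8&12.42&0.8031&0.1437&2&73&S55&3.28&0.7209&0.0518&8&220\\
S9&9.52&0.644&0.159&2&41&S60&5.59&0.7179&0.188&2&19\\
S12&7.97&0.8883&0.0630&2&220&S66&10.87&0.128&1.48&1&1\\
S13&6.98&0.4250&0.216&3&18&S67&35.97&0.293&1.03&1&4\\
S14&7.29&0.9761&0.01352&2&$450^*$&S71&6.11&0.899&0.187&1&18\\
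S17&8.71&0.397&0.300&2&10&S83&18.50&0.365&1.29&1&2\\
S18&4.68&0.471&0.185&3&16&S85&7.62&0.78&1.80&1&1\\
S19&6.39&0.750&0.2275&1&12&S87&18.50&0.224&2.60&1&1\\
S21&4.29&0.764&0.0912&3&67&S89&8.71&0.639&0.640&1&3\\
S22&4.90&0.449&1.05&1&1&S91&34.41&0.303&1.74&1&2\\
S23&2.88&0.56&0.174&3&12&S96&91.24&0.174&1.45&1&4\\
S24&7.62&0.8970&0.184&1&23&S97&79.88&0.35&2.04&1&3\\
S29&4.68&0.728&0.201&1&11&S145&3.28&0.50&0.840&1&1\\
S31&7.29&0.5497&0.313&1&7&S175&3.28&0.9867&0.01094&2&$220^*$\\
S33&6.39&0.608&0.414&1&4&S301&1.5&0.9832&0.002765&12&$340^*$
\end{tabular}
\end{table}

\section{The derivation of the timing residual}\label{app:res}

In harmonic gauge the quadrupole field is
\begin{align}
h_{00}=\partial_i\partial_j\frac{Q_{ij}}{r}=\frac{\ddot U}{r}+\frac{3\dot U}{r^2}+\frac{3U}{r^3},\qquad
h_{0i}=2\partial_j\frac{\dot Q_{ij}}{r},\qquad
h_{ij}=\frac{2\ddot Q_{ij}}{r}+\delta_{ij}h_{00}.
\end{align}
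Let $k^\mu=(1,\hat k)$ and $\partial_\pm=\partial_t\pm\hat k\cdot\nabla$. The propagation delay, the displacement $\boldsymbol\xi$ of an endpoint and the rate of its clock combine into
\begin{align}\label{eq:three}
\Psi=H+\hat k\cdot\boldsymbol\xi-\tfrac12h_{00}^{(-1)},\qquad \partial_+H=\tfrac12h_{\mu\nu}k^\mu k^\nu .
\end{align}

As in \cite{KSGE}, we split the derivatives along and across the ray. Write $\hat n=\zeta\hat k+s\hat b$, so that $\hat b$ and $b=rs$ are constant along the ray, and define
\begin{align}
Q_0&=Q_{kk}=\tfrac12(3\zeta^2-1)U-2s\zeta V+s^2X,\notag\\
Q_1&=Q_{kb}=\tfrac32s\zeta U+(2\zeta^2-1)V-s\zeta X,\\
Q_2&=Q_{bb}+\tfrac12Q_{kk}=\tfrac34s^2U+s\zeta V+\tfrac12(1+\zeta^2)X.\notag
\end{align}
One has $\frac12h_{\mu\nu}k^\mu k^\nu=(\partial_i+k_i\partial_t)(\partial_j+k_j\partial_t)(Q_{ij}/r)$. On solutions of the wave equation the transverse Laplacian equals $\partial_+\partial_-$, so
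\begin{align}
\tfrac12h_{\mu\nu}k^\mu k^\nu=b^2\left(\frac{\ddot Q_2}{r^3}+\frac{3\dot Q_2}{r^4}+\frac{3Q_2}{r^5}\right)
+\partial_+\left[-2s\left(\frac{\dot Q_1}{r}+\frac{Q_1}{r^2}\right)+\left(\partial_+-\tfrac12\partial_-\right)\frac{Q_0}{r}\right].
\end{align}
With $\chi=r(1-\zeta)$, one has $\partial_+(t-r)=\chi/r$, $\partial_+\chi=-\chi/r$ and $\partial_+r=1-\chi/r$. The first group of terms is therefore
\begin{align}
\partial_+\left[\frac{b^2\dot Q_2}{r^2\chi}+b^2Q_2\left(\frac1{r^3\chi}+\frac1{r^2\chi^2}\right)\right].
\end{align}
Substituting for $Q_0$, $Q_1$ and $Q_2$ gives
\begin{align}
H=\frac{(1+\zeta)\dot X+2s\dot V+\frac12(1-3\zeta)\dot U}{r}+\frac{\kappa^2X+2\kappa V+\frac32U}{r^2}.
\end{align}
The geodesic equation $\ddot\xi_i=\frac12\partial_ih_{00}-\dot h_{0i}$, with $Q_{kn}=\zeta U-sV$, gives
\begin{align}
\hat k\cdot\boldsymbol\xi=\frac{\frac32\zeta\dot U-2s\dot V}{r}-\frac{3sV}{r^2}
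-\frac{\left[\frac92\zeta U+3sV\right]^{(-1)}}{r^3}-\frac{\left[\frac92\zeta U+3sV\right]^{(-2)}}{r^4}.
\end{align}
Inserting these expressions in \eqref{eq:three} yields \eqref{eq:Psi}.

\end{document}
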